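\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D_+}
\newcommand{\dd}{\mathrm d}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\numberwithin{equation}{section}

\begin{document}

\title[Accumulation of nonreal eigenvalues]{Accumulation and counting of nonreal eigenvalues for singular indefinite Sturm--Liouville operators}
\author{Claude}
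\date{Autonomous unpublished manuscript}


\begin{abstract}
We count the nonreal eigenvalues of indefinite Sturm--Liouville operators
\[
\frac1r\left(-\frac{\dd}{\dd x}p\frac{\dd}{\dd x}+q\right)
\]
near a point where the essential spectra generated by the two endpoints meet. As an application we settle Behrndt's conjecture that the nonreal eigenvalues of $\sgn(x)(-\dd^2/\dd x^2+V)$ accumulate at zero whenever the negative eigenvalues of $-\dd^2/\dd x^2+V$ do. For bounded potentials which increase to zero as $|x|\to\infty$, up to an error $O(x^{-2})$, the conjecture is true unless $V(x)\sim-c|x|^{-2/3}$. For this one decay law it is false: we construct such a potential for which the indefinite operator has no eigenvalues at all. We also determine the rate of accumulation for the other power laws. For general coefficients without square integrable solutions at small positive energies, we prove the conjecture for almost every strength of a local perturbation.
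\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the nonreal spectrum of the maximal operator $K$ generated in $L^2((a,b);|r|)$ by the differential expression
\begin{equation}\label{ell}
\ell=\frac1r\left(-\frac{\dd}{\dd x}p\frac{\dd}{\dd x}+q\right),
\end{equation}
where the weight $r$ is negative near $a$ and positive near $b$, and both endpoints are in the limit point case. The model example is
\begin{equation}\label{AT}
A=\sgn(x)\,T,\qquad T=-\frac{\dd^2}{\dd x^2}+V\quad\text{in }L^2(\R),
\end{equation}
with a bounded real potential $V$ tending to zero at $\pm\infty$. For the Krein space theory of such operators we refer to \cite{BP10,BSTT,CL89,KT09,Z}.

The essential spectrum of $A$ consists of two half-lines, one from each endpoint. They meet at zero, which is the only possible accumulation point of nonreal eigenvalues. If $T$ has finitely many negative eigenvalues, then $A$ has finitely many nonreal ones, and for a class of potentials these were counted in \cite{BKT09}. Following the numerical experiments in \cite{BKT08}, Behrndt \cite{B13} conjectured the converse: if the negative eigenvalues of $T$ accumulate at zero, for instance under Kneser's condition
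\begin{equation}\label{kneser}
\limsup_{x\to\pm\infty}x^2V(x)<-\tfrac14,
\end{equation}
then so do the nonreal eigenvalues of $A$. Behrndt, Schmitz, Teschl, and Trunk restate this as an open problem for general coefficients in \cite[Example~3.2]{BSTT}.

Perturbation theory in Krein spaces only gives an alternative: nonreal eigenvalues accumulate at zero, or embedded eigenvalues do, or the resolvent does not have finite order of growth; see \cite{BKT08} and \cite[Proposition~1]{LS16}. Karabash and Trunk \cite{KT09} produced an example with nonreal accumulation by inverse spectral theory. Levitin and Seri \cite{LS16} proved the conjecture for the shifted Coulomb potentials $-c_\pm/(1+|x|)$, with precise asymptotics, by analysing Kummer functions. As far as we know, the conjecture has not been proved for any general class of potentials, and no counterexample was known.

Our approach is to turn the above alternative into an identity. Let $N_K$ be the integrated counting function of the eigenvalues of $K$ in the upper half-plane, and let $N_H$ be that of the negative eigenvalues of the two definite operators at the endpoints. Theorem~\ref{count} states that
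\[
N_K(s)+\frac1{2\pi}\int_0^\pi\log^+\bigl\|(K-se^{i\theta})^{-1}\bigr\|\,\dd\theta=N_H(s)+O(\log\tfrac1s),\qquad s\downarrow0,
\]
unless real eigenvalues of $K$ accumulate at zero. The inequality ``$\le$'' always holds. The coefficients are merely locally integrable, and $r$ may change sign arbitrarily on a compact interval. The formula is modelled on Nevanlinna's first main theorem, and its proof uses a local form of the factorization of generalized Nevanlinna functions from \cite{DHS99,DLLS00}.

In Section~\ref{sec3} we estimate the resolvent term. If the spectral densities at the two endpoints vanish at most like a power at the threshold, this term can absorb infinitely many eigenvalues in only one way: both endpoints must have asymptotically $c/t$ eigenvalues below $-t$, with the same constant $c$ (Theorem~\ref{rigid}). Rates of accumulation are given in Theorem~\ref{rates}. Theorem~\ref{generic} needs no lower bound on the densities. It shows that the resolvent term is negligible for almost every strength of a local perturbation.

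Our main results on the conjecture are Theorems~\ref{main} and~\ref{counter}. Suppose that, up to an error $O(x^{-2})$, $V$ is a nondecreasing function of $|x|$ near each of $\pm\infty$. By Theorem~\ref{main} the conjecture holds for $V$ unless
\begin{equation}\label{exc}
V(x)\sim-c|x|^{-2/3}\quad\text{as }|x|\to\infty
\end{equation}
for some $c>0$. In particular, it holds for all $V=O(x^{-2})$. For tails $-c_\pm|x|^{-\gamma}$ with $0<\gamma<2$, $\gamma\neq2/3$, the counting functions of $A$ and $T$ have the same order (Corollary~\ref{power}). The exception \eqref{exc} really occurs. In Theorem~\ref{counter} we construct an even, eventually monotone potential which satisfies \eqref{exc}, and hence \eqref{kneser}, such that $A$ has no eigenvalues. The construction starts from the operator $x^{-1}(-\dd^2/\dd x^2-1)$, which already answers the question in \cite{BSTT} in the negative. The auxiliary facts from function theory and inverse spectral theory are collected in an appendix.

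Throughout, $\C_+$ is the open upper half-plane and $\D(s)=\{\lambda\in\C_+:|\lambda|<s\}$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. We shall often use the monotone density theorem \cite[Section~1.7.3]{BGT}: power asymptotics of the integral of a monotone function may be differentiated.

\section{A counting formula}\label{sec2}

Let $-\infty\le a<b\le\infty$, and let the coefficients $1/p,q,r\in L^1_{\rm loc}(a,b)$ in \eqref{ell} be real with $p>0$ and $r\ne0$ almost everywhere.

\begin{hypothesis}\label{h1}
There are $a<\alpha\le\beta<b$ with $r<0$ on $(a,\alpha)$ and $r>0$ on $(\beta,b)$, and $\sgn(r)\ell$ is in the limit point case at $a$ and $b$.
\end{hypothesis}

Norms and square integrability refer to the weight $|r|$. Let $H_-$ and $H_+$ be the self-adjoint realizations of $\sgn(r)\ell$ on $(a,\alpha)$ and $(\beta,b)$ with Dirichlet conditions at $\alpha$ and $\beta$. We are interested in a point $\lambda_0$ at which $\ess(-H_-)$ ends and $\ess(H_+)$ begins. Replacing $q$ by $q-\lambda_0r$, we take $\lambda_0=0$.

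\begin{hypothesis}\label{h2}
The resolvent set $\rho(K)$ is nonempty, and $\ess(H_\pm)\cap(-\delta_0,0)=\emptyset$ for some $\delta_0>0$.
\end{hypothesis}

The first condition holds whenever $H_\pm$ are bounded from below \cite[Theorem~4.5]{BP10}. Fix a sufficiently small $\delta>0$. For $0<t<\delta$ let $n_\pm(t)$ be the number of eigenvalues of $H_\pm$ in $(-\delta,-t]$, and put $n_H=n_++n_-$. Let $\lambda_j$ be the eigenvalues of $K$ in $\D(\delta)$, repeated according to algebraic multiplicity, and put $n_K(t)=\#\{j:|\lambda_j|\ge t\}$. For each counting function $n$ we write $N(s)=\int_s^\delta n(t)\,\dd t/t$. Changing $\alpha$, $\beta$, or $\delta$ changes $n$ by $O(1)$ and $N$ by $O(\log\frac1s)$, which affects none of our statements. Finally, set
\[
P_K(s)=\frac1{2\pi}\int_0^\pi\log^+\bigl\|(K-se^{i\theta})^{-1}\bigr\|\,\dd\theta .
\]

For $\lambda\in\C_+$ let $u_-(\cdot,\lambda)$ and $u_+(\cdot,\lambda)$ be nontrivial solutions of $\ell u=\lambda u$ which are square integrable at $a$ and $b$, respectively, and define
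\[
M_\pm(\lambda)=\frac{(pu_\pm')(\beta,\lambda)}{u_\pm(\beta,\lambda)},\qquad D=M_+-M_- .
\]

\begin{lemma}\label{weyl}
Assume Hypotheses~\ref{h1} and~\ref{h2}. After increasing $\beta$ if necessary, the following assertions hold in $\D(2\delta)$ for small $\delta$.
\begin{itemize}
\item[\rm(i)] $M_\pm(\lambda)=\int(t-\lambda)^{-1}\dd\mu_\pm(t)+h_\pm(\lambda)$, where $\mu_\pm\ge0$ are finite measures with compact support, and $h_\pm$ are analytic for $|\lambda|\le2\delta$ and real on the real axis.
\item[\rm(ii)] $M_+$ is meromorphic across $(-2\delta,0)$ and has $n_+(t)$ poles in $(-\delta,-t]$. The function $M_-$ is meromorphic across $(0,2\delta)$ and has $n_-(t)+O(1)$ poles in $[t,\delta)$.
\item[\rm(iii)] $D\not\equiv0$, and the zeros of $D$ are the eigenvalues of $K$, including multiplicities. All other points belong to $\rho(K)$ and satisfy
\begin{equation}\label{res}
\frac{c}{|D(\lambda)|}\le\|(K-\lambda)^{-1}\|\le\frac{C}{(\im\lambda)^3|D(\lambda)|}.
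\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Write $y=\im\lambda$. Green's formula gives
\begin{equation}\label{green}
\im(pu_+'\overline{u_+})(\beta)=y\int_\beta^b|u_+|^2r\,\dd x,\qquad
\im(pu_-'\overline{u_-})(\beta)=-y\int_a^\beta|u_-|^2r\,\dd x.
\end{equation}
Since $M_+$ is the Weyl function of $H_+$, (i) and (ii) need proof only for $M_-$.

(i) Up to a factor, at most one solution of $\ell u=0$ is square integrable at $a$. Choose $\beta$ different from its zeros. For $a'<\alpha$ let $\mathfrak q_\lambda(z_1,z_2)=-\int_{a'}^\beta|u|^2r\,\dd x$, where $\ell u=\lambda u$ and $u$ has the Cauchy data $(u,pu')(\beta)=(z_1,z_2)$. Then $\mathfrak q_0(0,1)>0$ if $a'$ is close to $a$. By continuity, for small $|\lambda|$ we have $\mathfrak q_\lambda(0,1)\ge c>0$, and hence $\mathfrak q_\lambda(1,z)\ge-C$ for all $z\in\C$. Now \eqref{green} shows that $u_-(\beta)\neq0$ and $\im M_-\ge-Cy$. Apply Proposition~\ref{rep}~(i).

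(ii) The function $\widehat M=(pu_-'/u_-)(\alpha)$ maps $\C_+$ into itself and is meromorphic across $(0,\delta_0)$, with poles at the eigenvalues of $-H_-$. The function $M_-$ is its image under the transfer matrix over $[\alpha,\beta]$, which is entire and real for real $\lambda$. On $(0,2\delta)$ we can write $\widehat M=\tan\widehat\varphi$ and $M_-=\tan\varphi$ with continuous angles whose difference is the increment of a Pr\"ufer angle over $[\alpha,\beta]$. This difference is bounded. All poles of both functions are simple with negative residue, so both angles cross $\frac\pi2+\pi\mathbb Z$ only upwards. This proves (ii).

(iii) A nonreal point is an eigenvalue precisely if the Wronskian of $u_-$ and $u_+$ vanishes. Suitably normalized, this Wronskian is analytic in $\C_+$, so $D\equiv0$ would imply $\sigma(K)=\C$.

Normalize $u_\pm(\beta)=1$, and set $u_+=0$ to the left and $u_-=0$ to the right of $\beta$. By (i) we have $|M_\pm|\le C/y$, and then \eqref{green} gives $c\le\|u_\pm\|\le C/y$. Given $f$, put $v=(H_+-\lambda)^{-1}f$ on $(\beta,b)$ and $v=(-H_--\lambda)^{-1}f$ on $(a,\alpha)$, and continue the latter function up to $\beta$ as a solution of $(\ell-\lambda)v=f$. The norm of $v$ and its one-sided Cauchy data at $\beta$ are $O(\|f\|/y)$. The condition $v+c_+u_++c_-u_-\in\dom K$ is a linear system for $c_\pm$ with determinant $\pm D$, and its solution satisfies $|c_\pm|\le C\|f\|/(y^2|D|)$. This gives the upper bound in \eqref{res}.

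For the lower bound fix $g\in\dom H_+$ with $(pg')(\beta)=1$. Then $f=u_-+u_+-Dg$ belongs to $\dom K$, and $\|f\|\ge c$, while $\|(K-\lambda)f\|\le C|D|$. Finally, all eigenvalues are geometrically simple. Their algebraic multiplicity is therefore the order of the pole of the resolvent, which by \eqref{res} is the order of the zero of $D$.
\end{proof}

The following theorem is the basis of all our positive results.

\begin{theorem}\label{count}
Assume Hypotheses~\ref{h1} and~\ref{h2}. Then, as $s\downarrow0$,
\begin{equation}\label{ineq}
N_K(s)+P_K(s)\le N_H(s)+O(\log\tfrac1s).
\end{equation}
If the real eigenvalues of $K$ do not accumulate at zero, then
\begin{equation}\label{eq}
N_K(s)+P_K(s)=N_H(s)+O(\log\tfrac1s).
\end{equation}
\end{theorem}

\begin{proof}
We use the classes $\mathcal N(t)$ and the zeros of nonpositive type defined in the appendix.

\smallskip\noindent\textit{Step 1.} Let $\mathcal P$ be the set of $t\in(-2\delta,2\delta)$ with $t\,(\mu_+-\mu_-)(\{t\})<0$. The measure $\mu_+$ is discrete on $(-2\delta,0)$ and $\mu_-$ is discrete on $(0,2\delta)$. Hence $\sgn(t)D\in\mathcal N(t)$ if $0<|t|<2\delta$ and $t\notin\mathcal P$. Let $\mathcal Z$ be the set of those such $t$ which are zeros of nonpositive type of $\sgn(t)D$, counted with the multiplicity $\nu$ from Lemma~\ref{local}~(ii). If $t\in\mathcal P$, then $\sgn(t)(\lambda-t)^2D$ belongs to $\mathcal N(t)$. It has no zero of nonpositive type at $t$, because $\sgn(t)\,iyD(t+iy)$ has a positive limit. By Lemma~\ref{local}, the $\lambda_j$ and the points of $\mathcal Z\cap[-\delta,\delta]$ can accumulate only at zero.

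We relate $\mathcal P$ and $\mathcal Z$ to eigenvalues. A nonzero common atom of $\mu_+$ and $\mu_-$ is an eigenvalue of $K$, since the solution vanishing at $\beta$ is then square integrable at both endpoints. Apart from common atoms, $\mathcal P$ consists exactly of the poles in Lemma~\ref{weyl}~(ii).

Every $t\in\mathcal Z$ is also an eigenvalue of $K$. Indeed, let $t>0$, say. If $M_-$ has a pole at $t$, then $t$ is a common atom. Otherwise $M_+(t+iy)\to M_-(t)$, and $\|u_+\|^2=\im M_+(t+iy)/y$ remains bounded. By Fatou's lemma the solution with Cauchy data $(1,M_-(t))$ is square integrable at $b$, as well as at $a$.

Let $N_{\mathcal P}$ and $N_{\mathcal Z}$ be the integrated counting functions of these sets in $(-\delta,\delta)$. We have shown that $N_{\mathcal P}\le N_H+O(\log\frac1s)$. If the real eigenvalues do not accumulate at zero, then $N_{\mathcal P}-N_{\mathcal Z}=N_H+O(\log\frac1s)$.

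\smallskip\noindent\textit{Step 2.} We may assume that $D$ has no zeros on $|\lambda|=\delta$ and that $\pm\delta\notin\mathcal P\cup\mathcal Z$. Put
\[
R_s(\lambda)=\prod_z\Bigl(1-\frac z\lambda\Bigr)\Bigl(1-\frac{\overline z}\lambda\Bigr)\prod_t\Bigl(1-\frac t\lambda\Bigr)^{-2},\qquad F_s=\frac D{R_s},
\]
where $z$ runs through the $\lambda_j$ and $\mathcal Z$, $t$ runs through $\mathcal P$, and $s\le|z|,|t|<\delta$. The function $F_s$ has no zeros in $\Omega=\{\lambda\in\C_+:s\le|\lambda|\le\delta\}$. Since $R_s\ge0$ on $\R$, for $s\le|t|\le\delta$ the function $\sgn(t)F_s$ belongs to $\mathcal N(t)$ and has no zero of nonpositive type at $t$. By Lemma~\ref{local}~(i) and compactness, $F_s$ omits a ray issuing from the origin in each of two thin sectors of $\Omega$ along the real axis. In each of them $\arg F_s$ varies by at most $2\pi$.

On the outer arc $\arg D$ is bounded. Moreover, $\log R_s$ is analytic in $|\lambda|\ge\delta$ and real at $\pm\delta$. Hence there is a constant $C$, independent of $s$, such that
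\[
\bigl|\arg F_s(te^{i(\pi-\eta)})-\arg F_s(te^{i\eta})\bigr|\le C,\qquad s\le t\le\delta,
\]
for all sufficiently small $\eta>0$. Integrate the equation $t\,\partial_t\log|F_s|=\partial_\theta\arg F_s$ against $\dd\theta\,\dd t/t$ and let $\eta\downarrow0$. The limit exists because $\log|F_s|$, having a bounded conjugate, is $O(|\log\im\lambda|)$ near the real axis. We get
\[
\Bigl|\int_0^\pi\bigl(\log|F_s(se^{i\theta})|-\log|F_s(\delta e^{i\theta})|\bigr)\dd\theta\Bigr|\le C\log\frac\delta s .
\]
By Jensen's formula, $\frac1{2\pi}\int_0^\pi\log|R_s|\,\dd\theta$ equals $N_K(s)+N_{\mathcal Z}(s)-N_{\mathcal P}(s)$ on the inner arc and zero on the outer arc. Therefore
\[
\frac1{2\pi}\int_0^\pi\log|D(se^{i\theta})|\,\dd\theta=N_K(s)+N_{\mathcal Z}(s)-N_{\mathcal P}(s)+O(\log\tfrac1s).
\]
By \eqref{res} and $|D|\le C/\im\lambda$, the left side is $-P_K(s)+O(\log\frac1s)$. Together with Step~1 this proves the theorem.
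\end{proof}

Multiplying \eqref{ineq} by $s^{d-1}$ and integrating gives a summability result.

\begin{corollary}
Assume Hypotheses~\ref{h1} and~\ref{h2}, let $d>0$, and let $E_j$ be the eigenvalues of $H_+\oplus H_-$ in $(-\delta,0)$. If $\sum|E_j|^d<\infty$, then $\sum|\lambda_j|^d<\infty$.
\end{corollary}

\section{Accumulation of nonreal eigenvalues}\label{sec3}

By \eqref{ineq}, $n_K$ is bounded if $n_H$ is; cf.\ \cite[Theorem~3.1]{BSTT}. For the converse we have to bound $P_K$. The next hypothesis says that the spectral densities of $H_\pm$ vanish at most like a power at the threshold.

\begin{hypothesis}\label{h3}
There is $L>0$ such that for all sufficiently small $t>0$
\[
\liminf_{y\downarrow0}\ \frac{\im(pu_\pm'\overline{u_\pm})}{|u_\pm|^2+|pu_\pm'|^2}(x_0,\pm t+iy)\ge t^L .
\]
\end{hypothesis}

By Green's formula this condition does not depend on $x_0\in(a,b)$. It excludes small nonzero real eigenvalues of $K$. Indeed, if $\ell u=tu$ has a nontrivial solution square integrable at $b$, then $M_+(t+iy)$ converges to a point of $\R\cup\{\infty\}$, and the same applies at $a$.

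For $\lambda=|\lambda|e^{i\phi}\in\C_+$ put
\[
G(s,\lambda)=\frac1\pi\int_0^{\min(s/|\lambda|,\,|\lambda|/s)}\arctan\frac{2v\sin\phi}{1-v^2}\,\frac{\dd v}v\ \ge0 .
\]

\begin{theorem}\label{rigid}
Assume Hypotheses~\ref{h1}, \ref{h2}, and~\ref{h3}. Then $\sum\im\lambda_j<\infty$, and there is $\tau\ge0$ such that
\begin{equation}\label{bal}
N_H(s)=N_K(s)+\sum_jG(s,\lambda_j)+\frac\tau{\pi s}+O(\log\tfrac1s).
\end{equation}
If $n_H$ is unbounded, then the nonreal eigenvalues of $K$ accumulate at zero unless
\begin{equation}\label{crit}
\lim_{t\downarrow0}t\,n_+(t)=\lim_{t\downarrow0}t\,n_-(t)\in(0,\infty).
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1.} For small $\delta$ we have $\im M_\pm\ge-\frac12$ in $\D(2\delta)$, so that
\[
\Theta=\frac1{M_-+i}-\frac1{M_++i}=\frac D{(M_++i)(M_-+i)}
\]
is bounded. Moreover, $2|\Theta|$ is at least the chordal distance
\[
|M_+-M_-|\,(1+|M_+|^2)^{-1/2}(1+|M_-|^2)^{-1/2}.
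\]
As $y\downarrow0$, the point $M_\mp(\pm t+iy)$ tends to $\R\cup\{\infty\}$. The chordal distance of $M_\pm$ from this circle is at least $|\im M_\pm|/(1+|M_\pm|^2)$. Hence $\liminf_{y\downarrow0}|\Theta(t+iy)|\ge\frac12|t|^L$ for $0<|t|<\delta$.

Apply Proposition~\ref{rep}~(ii) to $\Theta$. The singular part of the measure there is a point mass $\tau\ge0$ at zero, and its density is $O(\log\frac1{|t|})$. Since $\frac12\le|M_\pm+i|\le C/\im\lambda$, we obtain in $\D(\delta/2)$
\begin{equation}\label{logD}
-\log|D(\lambda)|=\sum_j\log\Bigl|\frac{\lambda-\overline{\lambda_j}}{\lambda-\lambda_j}\Bigr|+\tau\frac{\im\lambda}{|\lambda|^2}+O\Bigl(\log\frac1{\im\lambda}\Bigr).
\end{equation}
For $\lambda=se^{i\theta}$ the $j$th term equals $2\sum_{n\ge1}n^{-1}v^n\sin n\theta\sin n\phi$, where $\phi=\arg\lambda_j$ and $v=\min(s/|\lambda_j|,|\lambda_j|/s)$. Applying $\frac1{2\pi}\int_0^\pi\dd\theta$ gives $\frac2\pi\sum_{n\text{ odd}}n^{-2}v^n\sin n\phi=G(s,\lambda_j)$. Thus \eqref{bal} follows from \eqref{res} and \eqref{eq}.

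\smallskip\noindent\textit{Step 2.} Suppose that $n_H$ is unbounded and $n_K$ is bounded. Decreasing $\delta$, we may assume that there are no $\lambda_j$, that $\mathcal Z=\emptyset$, and that \eqref{logD} holds in $\D(2\delta)$. Since $N_H(s)/\log\frac1s\to\infty$, \eqref{bal} gives $\tau>0$.

The function $E(\lambda)=e^{i\tau/\lambda}D(\lambda)$ has no zeros, and $\log|E|=O(\log\frac1{\im\lambda})$ by \eqref{logD}. The gradient estimate for harmonic functions yields $\arg E(it)=O(\log^2\frac1t)$. The factorization $D=R_sF_s$ in the proof of Theorem~\ref{count} shows that $\arg E$ is locally bounded near $[-\delta,\delta]\setminus\{0\}$, and that for almost all $t\in(0,\delta)$
\[
\arg E(\pm t+i0)=\pm\Bigl(\frac\tau t-2\pi n_\mp(t)\Bigr)+O(1).
\]
Integrating $t\,\partial_t\log|E|=\partial_\theta\arg E$ over each of the two quarter annuli gives $N_\mp(s)=\tau/(2\pi s)+O(\log^3\frac1s)$. Hence $n_\mp(t)\sim\tau/(2\pi t)$, which is \eqref{crit}.
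\end{proof}

Formula \eqref{bal} also controls the rate of accumulation.

\begin{theorem}\label{rates}
Assume Hypotheses~\ref{h1}, \ref{h2}, and~\ref{h3}, and let $C_0>0$. Then the following holds as $t\downarrow0$.
\begin{itemize}
\item[\rm(i)] If $n_H(t)\sim C_0t^{-d}$ with $d>1$, then $n_K\sim n_H$.
\item[\rm(ii)] If $n_H(t)\sim C_0t^{-d}$ with $0<d<1$, then $n_K\asymp n_H$ and $\limsup n_K/n_H\ge\cos(\pi d/2)$.
\item[\rm(iii)] If $n_H(t)\sim C_0\log\frac1t$, then $n_K\sim n_H$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The inequality $\arctan x\le x$ gives
\[
G(s,\lambda)\le\tfrac2\pi\sin\phi\,\operatorname{artanh}\min(s/|\lambda|,|\lambda|/s),
\]
and so $\int_s^{2s}G(t,\lambda)\,\dd t\le C\im\lambda$. For fixed $\varepsilon\in(0,1)$ there is therefore $s'\in[s,(1+\varepsilon)s]$ with $\sum_jG(s',\lambda_j)=O(1/s)$. By \eqref{bal},
\[
N_K(s)\ge N_K(s')\ge N_H((1+\varepsilon)s)-O(1/s).
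\]
Together with \eqref{ineq} this gives $N_K\sim N_H$, and hence $n_K\sim n_H$.

(ii) The terms in \eqref{bal} are nonnegative, so $\tau=0$ and $n_K(t)\le N_K(t/e)=O(t^{-d})$. For fixed $|\lambda|$ the value $G(s,\lambda)$ is largest at $\phi=\pi/2$, where $\log^+(|\lambda|/s)+G(s,\lambda)=\frac2\pi\int_0^{|\lambda|}\arctan(t/s)\,\dd t/t$. Consequently
\begin{equation}\label{conv}
N_H(s)\le\frac2\pi\int_0^\delta n_K(t)\arctan\frac ts\,\frac{\dd t}t+O(\log\tfrac1s).
\end{equation}
The bound for the upper limit follows from $N_H(s)\sim C_0s^{-d}/d$ and
\[
\frac2\pi\int_0^\infty t^{-d}\arctan\frac ts\,\frac{\dd t}t=\frac{s^{-d}}{d\cos(\pi d/2)}.
\]
For a large fixed $B$, the range $t\notin[s/B,Bs]$ contributes at most $\frac13N_H(s)$ to \eqref{conv}. Hence $2n_K(s/B)\log B\ge\frac12N_H(s)$ for small $s$.

(iii) Again $\tau=0$. We have $n_K(t)\le N_K(t^2)/\log\frac1t=O(\log\frac1t)$ and $G(s,\lambda)\le\min(1,|\lambda|/s)$. Thus
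\[
\sum_jG(s,\lambda_j)\le n_K(s)+\sum_{n\ge0}2^{-n}n_K(2^{-n-1}s)=O(\log\tfrac1s).
\]
It follows that $N_K(s)\sim\frac12C_0\log^2\frac1s$, and we differentiate with respect to $\log\frac1s$.
\end{proof}

Next we drop the lower bound on the densities. The proof adapts the classical averaging argument by which almost every value of a meromorphic function has defect zero. For the use of entire functions of a coupling constant see also \cite{KS06}.

\begin{theorem}\label{generic}
Assume Hypotheses~\ref{h1} and~\ref{h2}, and suppose that for small $t>0$ no nontrivial solution of $\sgn(r)\ell u=tu$ is square integrable at $a$ or at $b$. Let $W\ge0$ be a nonzero integrable function with compact support in $(a,b)$, and let $K_c$ be the operator with $q$ replaced by $q+cW$. Then the following holds for almost every $c\in\R$.
\begin{itemize}
\item[\rm(i)] The nonreal eigenvalues of $K_c$ accumulate at zero if and only if $n_H$ is unbounded.
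\item[\rm(ii)] If $n_H(t)=O(t^{-d})$ for some $d>0$, then $N_{K_c}(s)=N_H(s)+O(\log\frac1s)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $[\alpha,\beta]$ contain the support of $W$, and let $Y(c,\lambda)$ be the transfer matrix over $[\alpha,\beta]$. It is entire of order at most $\frac12$ in $c$. For unit vectors $v_\pm\in\C^2$ put $\Phi(c)=\det(Y(c,\lambda)v_-,v_+)$.

We claim that $\Phi\not\equiv0$ if $\lambda=0$. Otherwise $Y(c,0)v_-=\varphi(c)v_+$ with an entire function $\varphi$ of order at most $\frac12$ without zeros, so $\varphi$ is constant. Taking real or imaginary parts, we find real nontrivial solutions $u_c$, $c\in\R$, whose Cauchy data at $\alpha$ and $\beta$ do not depend on $c$. Green's formula gives $c\int Wu_cu_0\,\dd x=0$, and hence $\int Wu_0^2\,\dd x=0$. This is impossible.

Fix a compact interval $I$. By compactness and Hurwitz's theorem, uniformly for small $|\lambda|$ and all $v_\pm$, the function $\Phi$ is the product of a monic polynomial of bounded degree and a function bounded away from zero on $I$. Hence $\int_I|\Phi|^{-\varepsilon}\dd c\le C$ for some $\varepsilon>0$.

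Now let $v_-$ and $v_+$ be the normalized Cauchy data of $u_-$ at $\alpha$ and of $u_+$ at $\beta$. Then $\Phi=\Phi(c,\lambda)$ is the Wronskian of the Weyl solutions of $K_c$. In particular, $\rho(K_c)\neq\emptyset$ for almost every $c$, and the corresponding function $D$ satisfies $|\Phi|\le C_c|D|$. By Jensen's inequality, $X_s(c)=-\frac1\pi\int_0^\pi\log|\Phi(c,se^{i\theta})|\,\dd\theta$ satisfies $\int_Ie^{\varepsilon X_s}\dd c\le C$. Put $s_n=n^{-1/d}$, with $d=1$ in case (i). By the Borel--Cantelli lemma, for almost every $c\in I$ we have $X_{s_n}(c)\le\frac2\varepsilon\log n$ for large $n$. Then \eqref{res} and \eqref{eq} give
\[
N_{K_c}(s_n)=N_H(s_n)+O(\log\tfrac1{s_n}),
\]
which proves (i). In case (ii) we have $N_H(s_{n+1})-N_H(s_n)=O(1)$, and the assertion follows by monotonicity.
\end{proof}

\section{Attractive potentials}\label{sec4}

We now turn to the operators $A$ and $T$ in \eqref{AT}. Hypotheses~\ref{h1} and~\ref{h2} hold for $K=A$, and the number $n_T(t)$ of eigenvalues of $T$ below $-t$ equals $n_H(t)+O(1)$.

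\begin{hypothesis}\label{h4}
The potential $V$ is real, bounded, and tends to zero at $\pm\infty$. For $x\ge0$ we have $V(\pm x)=-w_\pm(x)+v_\pm(x)$, where $w_\pm:[0,\infty)\to(0,\infty)$ are nonincreasing, tend to zero, and
\[
\int_0^\infty\frac{|v_\pm(x)|}{\sqrt{w_\pm(x)+t}}\,\dd x=O(\log\tfrac1t),\qquad t\downarrow0.
\]
\end{hypothesis}

This covers all bounded $V=V_1+O(x^{-2})$ such that $V_1(\pm x)$ are nondecreasing for large $x$ and tend to zero: take $w_\pm(x)=-V_1(\pm x)+(1+x)^{-2}$ for large $x$. It also covers all bounded potentials with
\begin{equation}\label{pow}
V(x)=-c_\pm|x|^{-\gamma}+O(|x|^{-1-\gamma/2}),\quad x\to\pm\infty,\qquad c_\pm>0,\quad0<\gamma<2.
\end{equation}

\begin{lemma}\label{wkb}
Hypothesis~\ref{h4} implies Hypothesis~\ref{h3}. Moreover, if $0<\varepsilon<\frac12$ and $I_\pm(t)=\frac1\pi\int_0^\infty(w_\pm-t)_+^{1/2}\dd x$, then
\[
I_\pm((1+\varepsilon)t)-O(\log\tfrac1t)\le n_\pm(t)\le I_\pm((1-2\varepsilon)t)+O(\log\tfrac1t).
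\]
\end{lemma}

\begin{proof}
We treat the right half-line and drop the index. We may assume that $w$ is Lipschitz. Indeed, extend $w$ by $w(0)$ to the left and replace it by $\widetilde w(x)=\int_{x-1}^xw$. Since $(\widetilde w-w)/\sqrt{\widetilde w}\le2(\sqrt{w(x-1)}-\sqrt{w(x)})$, Hypothesis~\ref{h4} is preserved, and $I$ changes by $O(1)$.

Let $-u''+Vu=tu$ with small $t>0$, and put $E=|u'|^2+(w+t)|u|^2$. Then
\[
\frac{|E'|}E\le\frac{|w'|}{w+t}+\frac{|v|}{\sqrt{w+t}},
\]
and the right side has integral $O(\log\frac1t)$. So all transfer matrices on $[0,\infty)$ have norm at most $B=t^{-C}$. We continue as in \cite{Si96}. By Gronwall's inequality, at the energy $t+iy$ the transfer matrix from $x$ to $0$ has norm at most $Be^{Byx}$. If $u_+$ has normalized Cauchy data at $0$, then $\|u_+\|^2+\|u_+'\|^2\ge(2B^3y)^{-1}$. Since $V$ is bounded, $\|u_+'\|^2\le2\|u_+\|\|u_+''\|\le C\|u_+\|^2$. Therefore $\im(u_+'\overline{u_+})(0)=y\|u_+\|^2\ge cB^{-3}$, which gives Hypothesis~\ref{h3}.

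Next let $-u''+Vu=-tu$ and $u(0)=0$. By oscillation theory $u$ has $n(t)+O(1)$ zeros. Put $\kappa=\max(w-t,\varepsilon t)^{1/2}$ and $\tan\theta=\kappa u/u'$. Then
\[
\Bigl|\theta'-\kappa\cos^2\theta-\frac{w-t}\kappa\sin^2\theta\Bigr|\le\omega:=\frac{|v|}\kappa+\frac{|\kappa'|}{2\kappa}.
\]
As $w+t\le(1+2/\varepsilon)\kappa^2$, we have $\int\omega\,\dd x=O(\log\frac1t)$. On the interval where $w\ge(1+\varepsilon)t$ we have $\theta'\ge\sqrt{w-t}-\omega$, which gives the lower bound. Where $w>(1-\varepsilon)t$ we have $\theta'\le\sqrt{w-(1-2\varepsilon)t}+\omega$. On the remaining half-line $\theta'\le\kappa\cos2\theta+\omega$, so each upward passage of $\theta$ through $[\frac\pi4,\frac{3\pi}4]$ modulo $\pi$ contributes at least $\frac\pi2$ to $\int\omega\,\dd x$. This gives the upper bound.
\end{proof}

We arrive at the first main result.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{h4} and suppose that $T$ has infinitely many negative eigenvalues. Then the nonreal eigenvalues of $A$ accumulate at zero unless
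\[
\lim_{x\to\infty}x^{2/3}w_+(x)=\lim_{x\to\infty}x^{2/3}w_-(x)\in(0,\infty).
\]
\end{theorem}

\begin{proof}
If there is no accumulation, Theorem~\ref{rigid} and Lemma~\ref{wkb} give $I_\pm(t)\sim c/t$ with the same $c>0$ for both signs. Let $X_\pm(s)$ be the length of the interval $\{w_\pm>s\}$. By Fubini's theorem and dominated convergence,
\[
\frac12\int_t^\infty X_\pm(s)\,\dd s=\frac12\int_0^\infty(w_\pm-t)_+\,\dd x=\int_t^\infty\frac{I_\pm(s)}{\sqrt{s-t}}\,\dd s\sim\frac{\pi c}{\sqrt t}.
\]
Hence $X_\pm(t)\sim\pi c\,t^{-3/2}$, that is, $w_\pm(x)\sim(\pi c/x)^{2/3}$.
\end{proof}

\begin{corollary}\label{power}
Let $V$ be real and bounded. Then the following holds as $t\downarrow0$.
\begin{itemize}
\item[\rm(i)] If \eqref{pow} holds with $0<\gamma<\frac23$, then $n_A\sim n_T$.
\item[\rm(ii)] If \eqref{pow} holds with $\frac23<\gamma<2$, then $n_A\asymp n_T$ and $\limsup n_A/n_T\ge\cos(\frac\pi{2\gamma}-\frac\pi4)$.
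\item[\rm(iii)] If $x^2V(x)\to-c_\pm<-\frac14$ as $x\to\pm\infty$, then $n_A\sim n_T$.
\item[\rm(iv)] If \eqref{pow} holds with any $0<\gamma<2$, and $W$ is as in Theorem~\ref{generic}, then $n_A\sim n_T$ for the potential $V+cW$ and almost every $c$.
\end{itemize}
\end{corollary}

\begin{proof}
Under \eqref{pow}, Lemma~\ref{wkb} gives $n_T(t)\sim C_0t^{-d}$ with $d=\frac1\gamma-\frac12$. In case (iii) one has $n_\pm(t)\sim\frac1{2\pi}(c_\pm-\frac14)^{1/2}\log\frac1t$; see \cite{KS88}. Now apply Theorems~\ref{rates} and~\ref{generic}.
\end{proof}

\section{Counterexamples}\label{sec5}

In this section we show that the exceptional case occurs. We begin with an explicit operator. It is related to the well-known fact that the complex Airy operator on $\R$ has empty spectrum \cite{He79}. The properties of $\Ai$ used below are in \cite[Chapter~9]{NIST}.

\begin{example}\label{airy}
Let $(a,b)=\R$, $r(x)=x$, $p=1$, $q=-1$, and $\alpha=\beta=0$. Both endpoints are in the limit point case, and $H_+$ and $H_-$ are unitarily equivalent. For $\lambda\notin[0,\infty)$ let $\zeta=(-\lambda)^{1/3}$ with $|\arg\zeta|<\pi/3$. Then $u_+=\Ai(\zeta x-\zeta^{-2})$, and the Weyl function of $H_+$ is
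\[
m_0(\lambda)=\zeta\,\frac{\Ai'(-\zeta^{-2})}{\Ai(-\zeta^{-2})}.
\]
The zeros $-z_j$ of $\Ai$ are negative, and $z_j^{3/2}\sim3\pi j/2$. Thus $H_\pm$ have the infinitely many negative eigenvalues $-z_j^{-3/2}$.

The Wronskian of $\Ai(z)$ and $\Ai(e^{2\pi i/3}z)$ is $e^{-i\pi/6}/(2\pi)$. This implies, first, that $m_0(t+i0)\ne m_0(t-i0)$ for $t>0$. Hence $\im m_0(t+i0)>0$ and $\ess(H_\pm)=[0,\infty)$. Second, for $\lambda\in\C_+$ it gives
\begin{equation}\label{D0}
D_0(\lambda):=m_0(\lambda)+m_0(-\lambda)=\frac{e^{5\pi i/6}\,\lambda^{1/3}}{2\pi\Ai(-\lambda^{-2/3})\Ai(-e^{2\pi i/3}\lambda^{-2/3})}.
\end{equation}
This is the function $M_+-M_-$, and it has no zeros. So $K$ has no nonreal eigenvalues. Since $q/r\to0$, all hypotheses of \cite{BSTT} hold, and the question in \cite[Example~3.2]{BSTT} has a negative answer.
\end{example}

The Liouville transformation takes this example to the weight $\sgn(x)$ and the potential $-(3|x|/2)^{-2/3}-\frac5{36}x^{-2}$, whose solvability was observed in \cite{St79}. Because of the singularity at the origin, this is not an operator of the form \eqref{AT}. Our second main result removes the singularity.

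\begin{theorem}\label{counter}
For every $c>0$ there is an even real function $V\in C(\R)$, smooth on $[0,\infty)$, with
\[
V(x)=-c\,x^{-2/3}+O(x^{-5/3}),\qquad V'(x)=\tfrac23c\,x^{-5/3}+O(x^{-8/3}),\qquad x\to\infty,
\]
such that $A=\sgn(x)(-\dd^2/\dd x^2+V)$ has neither nonreal nor real eigenvalues.
\end{theorem}

\begin{proof}
By scaling it suffices to treat $c=(3/2)^{-2/3}$. A bounded potential requires $D$ to grow like $\lambda^{1/2}$, whereas $D_0$ grows like $\lambda^{1/3}$. In Steps 1--3 we correct this by a factor without zeros and recover a potential. In Steps 4--6 we find its asymptotics. There we use Baker--Akhiezer functions on a circle as in \cite{SW85}, and a small norm argument of the kind used in \cite{DZ93}.

\smallskip\noindent\textit{Step 1. The correcting factor.} Choose $R>z_1^{-3/2}$ so large that, for $\lambda\in\overline{\C_+}$ with $|\lambda|\ge R$, the function $\log D_0-\frac13\log\lambda-\frac{5\pi i}6$ is a convergent power series in $\lambda^{-2/3}$ whose imaginary part has modulus less than $\pi/12$. For $t\ge R$ let $\vartheta(t)=\arg D_0(t+i0)$. Then $|\vartheta(R)-\frac{3\pi}4|<\frac\pi4$. Since $D_0(-\overline\lambda)=\overline{D_0(\lambda)}$, we also have $\arg D_0(-t+i0)=2\pi-\vartheta(t)$.

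Take an odd real polynomial $Q_*$ with $\frac{3\pi}4+Q_*(R/t)-\vartheta(t)=O((t-R)^6)$ as $t\downarrow R$. The polynomials
\[
Q_n(z)=Q_*(z)-\bigl(Q_*(z)-Q_*(1)z\bigr)\Bigl(1-\Bigl(\frac{1+z^2}2\Bigr)^n\Bigr)^6
\]
have the same properties. They converge to $Q_*(1)z$ uniformly in $|z|\le1$, because $Q_*(z)-Q_*(1)z$ vanishes at $\pm1$. Fix $n$ such that $\psi(\lambda)=Q_n(R/\lambda)$ satisfies $|\psi|<\pi/4$ for $|\lambda|\ge R$.

Let $\chi$ be the odd function on $\R$ which vanishes on $(-R,R)$ and equals $\frac{3\pi}4+\psi-\vartheta$ on $[R,\infty)$. It is bounded and has five locally Lipschitz derivatives. With a constant $C_1>0$ put
\[
g(\lambda)=C_1\exp\Bigl(\frac1\pi\int_\R\chi(t)\Bigl(\frac1{t-\lambda}-\frac1t\Bigr)\dd t\Bigr),\qquad D=gD_0\quad\text{on }\C_+ .
\]
The function $g$ is even, analytic in $(\C\setminus\R)\cup(-R,R)$, and positive on $(-R,R)$. By Privalov's theorem it has five H\"older continuous derivatives up to the real axis from either side. It has no zeros, and $\arg g(t+i0)=\chi(t)$.

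In $\{\lambda\in\C_+:|\lambda|>R\}$ the function $\eta=\log D-\frac12\log(2\lambda)-i(\frac{3\pi}4+\psi)$ has a bounded imaginary part, which vanishes on both real half-lines. Thus $\eta$ extends analytically to $R<|\lambda|\le\infty$. It is even, because $|D|$ is even on the real axis. Choose $C_1$ so that $\eta(\infty)=0$, and put $S=e^\eta(\cos\psi-\sin\psi)$. Then $S$ has no zeros in $|\lambda|\ge R$, is positive on the real axis, and satisfies $S(\infty)=1$ and
\begin{equation}\label{DS}
D(\lambda)=\sqrt\lambda\,\bigl(iS(\lambda)-S(-\lambda)\bigr),\qquad\lambda\in\C_+,\ |\lambda|\ge R.
\end{equation}
Here and below $\im\sqrt\lambda>0$ for $\lambda\notin[0,\infty)$.

\smallskip\noindent\textit{Step 2. The Weyl function.} Let $\mu_0$ be the measure representing $m_0$. Let $\mu\ge0$ be the measure which equals $g\mu_0$ on $(-R,R)$, has density $\pi^{-1}\sqrt t\,S(t)$ on $[R,\infty)$, and vanishes elsewhere. On both sides of $R$ its density is $\pi^{-1}\im D(t+i0)$. The function
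\[
m(\lambda)=i\sqrt\lambda+\int_\R\frac{\dd\mu(t)-\pi^{-1}\sqrt{t_+}\,\dd t}{t-\lambda}
\]
maps $\C_+$ into itself. Comparing the jumps across the real axis, we find
\begin{equation}\label{glue}
m=gm_0+h\quad(|\lambda|<R),\qquad m=i\sqrt\lambda\,S+U\quad(|\lambda|>R),
\end{equation}
with $h$ analytic in $|\lambda|<R$ and $U$ analytic in $|\lambda|>R$, both real on the real axis. Since $\sqrt t\,(S(t)-1)$ is analytic and $O(t^{-1/2})$, rotating the path of integration shows that $U(\lambda)\to0$ as $\lambda\to\infty$. By Privalov's theorem $g,h,S,U$ are $C^5$ up to the circle $|\lambda|=R$.

By \eqref{DS} and \eqref{glue}, the difference $m(\lambda)+m(-\lambda)-D(\lambda)$ equals $h(\lambda)+h(-\lambda)$ inside the circle and $U(\lambda)+U(-\lambda)$ outside. It therefore extends to an entire function vanishing at infinity. Thus
\begin{equation}\label{nozero}
m(\lambda)+m(-\lambda)=g(\lambda)D_0(\lambda)\ne0,\qquad\lambda\in\C_+ .
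\end{equation}
For $|k|\ge\sqrt R$ put $M(k)=ikS(k^2)+U(k^2)$. Then $M(k)=m(k^2)$ for $\im k>0$, and
\begin{equation}\label{M}
M(k)=ik+O(1/k),\qquad M(k)-M(-k)=2ikS(k^2)\ne0.
\end{equation}

\smallskip\noindent\textit{Step 3. The potential.} By \eqref{M} we have $-1/m(\lambda)=\int(t-\lambda)^{-1}\dd\varrho(t)$, where $\varrho\ge0$ has support bounded from below. For large $t=k^2$,
\[
\dd\varrho=\frac2\pi\Bigl(1+\frac{c_1}{1+k^2}+O(k^{-4})\Bigr)\dd k .
\]
In the function $\Psi$ of Theorem~\ref{GL}, the first term, taken over all $k>0$, contributes $x$. The second contributes $c_1(x-1+e^{-x})$. The rest contributes a $C^4$ function whose derivative vanishes at zero. So $\varrho$ is a spectral measure for a real continuous potential $V$ on $[0,\infty)$ and a boundary condition $u'(0)=h_0u(0)$.

By Parseval's identity the minimal operator is bounded from below, and hence $\infty$ is in the limit point case \cite{Ha48}. The Dirichlet Weyl function $m_V$ therefore satisfies $1/(h_0-m_V)=-1/m$. Both $m_V$ and $m$ are $i\sqrt\lambda+o(1)$ along the imaginary axis; for $m_V$ see \cite{At81}. Thus $h_0=0$ and $m_V=m$. Extend $V$ evenly. By \eqref{nozero}, the operator $A$ has no nonreal eigenvalues.

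\smallskip\noindent\textit{Step 4. A formula for $V$.} Let $u_1,u_2$ solve $-u''+Vu=k^2u$ with Cauchy data $(1,0)$ and $(0,1)$ at zero, and put $f=u_1+M(k)u_2$. We claim that
\begin{equation}\label{BA}
e^{-ikx}f(x,k)=1+\sum_{j\ge1}a_j(x)k^{-j},\qquad|k|>\sqrt R,\ x\ge0.
\end{equation}
For fixed $x>0$ the left side is analytic and of exponential type. By \eqref{M} and the standard asymptotics of $u_1,u_2$, it is $1+O(1/k)$ for $\im k\le0$. On the ray $\arg k=\pi/4$ the function $f$ is the Weyl solution, so $\im(f'/f)>0$, whereas $u_2'/u_2\sim-ik$. The identity $fu_2(u_2'/u_2-f'/f)=1$ then gives $|f|\le C/|ku_2|\le C'|e^{ikx}|$. By the Phragm\'en--Lindel\"of principle the left side of \eqref{BA} is bounded, and the claim follows.

The $a_j$ are contour integrals of $e^{-ikx}f$, and so they are as smooth in $x$ as $f$ is. Inserting \eqref{BA} in the differential equation gives
\begin{equation}\label{Va}
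V=2ia_1'.
\end{equation}
If $V\in C^n$, then $a_1\in C^{n+2}$. Hence $V$ is smooth on $[0,\infty)$.

\smallskip\noindent\textit{Step 5. Comparison with Airy functions.} Let $\Gamma=\{|k|=\sqrt R\}$ and
\[
M_0(k)=\frac{M(k)-h(k^2)}{g(k^2)},\qquad k\in\Gamma .
\]
Then $M_0\in C^5(\Gamma)$, $M_0(k)\ne M_0(-k)$, and $M_0(k)=m_0(k^2)$ for $\im k>0$. Put $\xi=(3x/2)^{2/3}$ and $f_0(x,k)=\xi^{1/4}u(\xi)$, where
\[
-u''(\xi)-u(\xi)=k^2\xi u(\xi),\qquad u(0)=1,\quad u'(0)=M_0(k).
\]
From now on primes denote derivatives in $x$. We have $f_0=v_1+M_0v_2$, where $v_1,v_2$ are entire in $k^2$ and $v_1v_2'-v_1'v_2=1$. On the other hand, $f=(u_1+hu_2)+M_0\,gu_2$. Therefore
\begin{equation}\label{gauge}
(f,f')^\top=Y(x,k^2)\,(f_0,f_0')^\top,\qquad k\in\Gamma,
\end{equation}
where the matrix $Y(x,\lambda)$ is analytic in $|\lambda|<R$, is $C^5$ up to the boundary, and has determinant $g\ne0$.

For $-\pi/2\le\arg k\le3\pi/2$ let $\zeta=(-ik)^{2/3}$ and $\mathsf e(x,k)=\xi^{1/4}\Ai(\zeta\xi-\zeta^{-2})$. Here $|\arg\zeta|\le2\pi/3$. The expansion $\frac{\dd}{\dd z}\log\Ai(z)=-z^{1/2}-\frac1{4z}+O(z^{-5/2})$, valid for $|\arg z|\le3\pi/4$, gives
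\begin{equation}\label{eas}
\mathsf e'/\mathsf e=ik\bigl(1+k^{-2}\xi^{-1}\bigr)^{1/2}+O(x^{-5/3}).
\end{equation}
This holds uniformly for $k$ in a complex neighbourhood of the arc and for large $x$ in a narrow sector. It may thus be differentiated in both variables.

For $\im k\ge0$ the function $f_0$ is a multiple of $\mathsf e$. Now let $k$ lie in one of the two lower quarters of $\Gamma$, and take $\arg(-k)\in[0,\pi]$. The solutions $\mathsf e(\cdot,k)$ and $\mathsf e(\cdot,-k)$ are independent by the Wronskian formula in Example~\ref{airy}. The solutions $f_0(\cdot,k)$ and $\mathsf e(\cdot,-k)$ are independent since $M_0(k)\ne M_0(-k)$. Hence $f_0$ is a nonzero multiple of
\[
\mathsf e(x,k)\bigl(1+B(k)E(x,k)\bigr),\qquad E(x,k)=\mathsf e(x,-k)/\mathsf e(x,k).
\]
This representation extends slightly into the upper semicircle, where $B=0$, and $B$ is $C^5$. Thus $B=O(|\im k|^5)$ and $\partial_kB=O(|\im k|^4)$.

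The function $k(1+k^{-2}\xi^{-1})^{1/2}$ has imaginary part $(1+O(1/\xi))\im k$. So \eqref{eas} gives
\[
|\partial_x^jE|+x^{-1}|\partial_k\partial_x^jE|\le C_je^{-x|\im k|}.
\]
Consequently $BE$ and all its $x$-derivatives are $O(x^{-4})$ in the $C^1$ norm on the quarter circle. It follows that $f_0(x,\cdot)$ has no zeros on $\Gamma$ for large $x$, and that
\begin{equation}\label{nu}
\nu:=\frac{f_0'}{f_0}-ik=ik\Bigl(\bigl(1+k^{-2}\xi^{-1}\bigr)^{1/2}-1\Bigr)+\nu_1,
\end{equation}
where $\|\partial_x^j\nu_1\|_{C^1(\Gamma)}=O(x^{-5/3-j})$ for $j=0,1,2$. The first term on the right contains only negative powers of $k$ and begins with $i/(2\xi k)$.

\smallskip\noindent\textit{Step 6. Asymptotics of $V$.} Let $\mathcal B$ be the Sobolev space $H^1(\Gamma)$, which is a Banach algebra. Let $\Pi_+$ and $\Pi_-$ be the projections onto the nonnegative and the negative powers of $k$. For large $x$ write $e^{-ikx}f_0=k^\iota e^{\phi}$, where the integer $\iota$ is the winding number, $\phi\in\mathcal B$, and $\phi'=\nu$. Put $\phi_\pm=\Pi_\pm\phi$. By \eqref{nu} we have $\phi_+'=\Pi_+\nu_1$, so $\phi_+$ remains bounded in $\mathcal B$ as $x\to\infty$.

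The formula $Z=e^{\phi_+}(b_0+ikb_1)$ is a bijection between pairs of even functions $b_0,b_1\in\Pi_+\mathcal B$ and functions $Z\in\Pi_+\mathcal B$. In these terms
\begin{equation}\label{WH}
b_0f_0+b_1f_0'=e^{ikx}k^\iota e^{\phi_-}(Z+\mathcal EZ),
\end{equation}
where
\[
(\mathcal EZ)(k)=\frac{\nu(k)}{2ik}\Bigl(Z(k)-e^{\phi_+(k)-\phi_+(-k)}Z(-k)\Bigr).
\]
By \eqref{nu}, the operator $\mathcal E$ on $\mathcal B$ satisfies $\|\partial_x^j\mathcal E\|=O(x^{-2/3-j})$ for $j=0,1,2$. In particular, $1+\Pi_+\mathcal E$ is invertible on $\Pi_+\mathcal B$ for large $x$.

We show that $\iota=0$. By \eqref{gauge}, $f$ has the form \eqref{WH}. By \eqref{BA}, the corresponding $Z$ satisfies
\begin{equation}\label{Z}
Z+\mathcal EZ\in k^{-\iota}(1+\Pi_-\mathcal B).
\end{equation}
If $\iota>0$, applying $\Pi_+$ gives $Z=0$, which is absurd. If $\iota<0$, insert $(1+\Pi_+\mathcal E)^{-1}1$ for $Z$ in \eqref{WH}. This gives a function $F\neq0$ such that $e^{-ikx}F$ is analytic and $O(1/k)$ outside $\Gamma$. By \eqref{gauge}, $F=\widetilde b_0f+\widetilde b_1f'$ with even $\widetilde b_0,\widetilde b_1\in\Pi_+\mathcal B$. Solve this equation at $k$ and $-k$ for $\widetilde b_0,\widetilde b_1$. The determinant is $M(-k)-M(k)$. By \eqref{M} and \eqref{BA}, both functions extend analytically outside $\Gamma$ and vanish at infinity. Liouville's theorem gives $F=0$, a contradiction.

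Thus $\iota=0$, and \eqref{Z} yields
\[
Z=(1+\Pi_+\mathcal E)^{-1}1,\qquad e^{-ikx}f=e^{\phi_-}(1+\Pi_-\mathcal EZ).
\]
Hence $a_1$ is the coefficient of $k^{-1}$ in $\phi+\mathcal EZ$, and $\|\partial_x^j(\mathcal EZ)\|=O(x^{-2/3-j})$ for $j=1,2$. By \eqref{Va} and \eqref{nu}, the function $V+1/\xi$ is $O(x^{-5/3})$ and its derivative is $O(x^{-8/3})$. These are the required asymptotics.

It remains to exclude real eigenvalues. By symmetry it suffices to show that for $t\ge0$ no nontrivial solution of $-u''+Vu=tu$ lies in $H^1(0,\infty)$. For large $x$ we have $V<0<V'$, so $|u|^2+|u'|^2/(t-V)$ is nondecreasing. Hence $(t-V)|u|^2+|u'|^2$ is bounded below by a positive multiple of $|V|$, which is not integrable.
\end{proof}

\begin{remark}
Corollary~\ref{power}~(iv) applies to this potential, so $V+cW$ produces infinitely many nonreal eigenvalues for almost every $c$. Thus nonreal accumulation is not determined by the coefficients near the endpoints. This contrasts with the accumulation of real eigenvalues at the edges of a gap in \cite[Section~3]{BSTT}. We do not know whether counterexamples with other decay rates exist outside the class of Hypothesis~\ref{h4}.
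\end{remark}

\appendix
\section{Some facts on Nevanlinna functions}

We first recall two standard representations. They follow from the Riesz--Herglotz representation of positive superharmonic functions in a half-disc and the reflection principle; cf.\ \cite[Chapters I and II]{Ga}.

\begin{proposition}\label{rep}
Let $F\not\equiv0$ be analytic in $\D(\delta')$ and let $0<\delta<\delta'$.
\begin{itemize}
\item[\rm(i)] If $\im F(\lambda)\ge-C\im\lambda$, then in $\D(\delta)$
\begin{equation}\label{nev}
F(\lambda)=\int\frac{\dd\mu(t)}{t-\lambda}+h(\lambda),
\end{equation}
where $\mu\ge0$ is a finite measure with compact support, and $h$ is analytic for $|\lambda|\le\delta$ and real on the real axis.
\item[\rm(ii)] If $F$ is bounded, then its zeros $\lambda_j$ in $\D(\delta)$ satisfy $\sum\im\lambda_j<\infty$, and in $\D(\delta/2)$
\[
-\log|F(\lambda)|=\sum_j\log\Bigl|\frac{\lambda-\overline{\lambda_j}}{\lambda-\lambda_j}\Bigr|+\int_{(-\delta,\delta)}\frac{\im\lambda}{|t-\lambda|^2}\,\dd\omega(t)+O(1)
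\]
with a finite measure $\omega\ge0$. The density of $\omega$ is $-\frac1\pi\log|F(t+i0)|+O(1)$. Its singular part is carried by the set where $F(t+iy)\to0$ as $y\downarrow0$.
\end{itemize}
\end{proposition}

For $t_0\in\R$ let $\mathcal N(t_0)$ be the class of functions which have the form \eqref{nev} in a half-disc around $t_0$, with $h$ analytic at $t_0$ and real on the real axis. This class is stable under multiplication by functions which are analytic at $t_0$ and nonnegative on the real axis. Following \cite{La86}, we call $t_0$ a \emph{zero of nonpositive type} of $F$ if $\lim_{y\downarrow0}F(t_0+iy)/(iy)$ exists in $(-\infty,0]$. The next lemma is a local version of the factorization in \cite{DHS99,DLLS00}.

\begin{lemma}\label{local}
Let $F\in\mathcal N(t_0)$ and $F\not\equiv0$.
\begin{itemize}
\item[\rm(i)] If $t_0$ is not a zero of nonpositive type, then some disc around $t_0$ contains no such zeros, and $F$ omits the ray $-i[0,\infty)$ in its upper half.
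\item[\rm(ii)] There is an integer $\nu\ge0$ such that $(\lambda-t_0)^{-2\nu}F$ belongs to $\mathcal N(t_0)$ and has no zero of nonpositive type at $t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $t_0=0$.

(i) If the conclusion fails, there are $z_n\to0$ in $\C_+$ with $\re F(z_n)\to0$ and $\limsup\im F(z_n)/\im z_n\le0$. This quotient equals $\int|t-z_n|^{-2}\dd\mu+h'(0)+o(1)$. So these integrals are bounded, and by Fatou's lemma
\[
F_1:=\int t^{-2}\dd\mu+h'(0)\le0.
\]
By the Cauchy--Schwarz inequality, $F(z_n)$ tends to the real number $F_0=\int t^{-1}\dd\mu+h(0)$. Hence $F_0=0$. Dominated convergence now gives $F(iy)/(iy)\to F_1\le0$, a contradiction.

(ii) If $0$ is a zero of nonpositive type, the same argument gives $F_0=0$ and $F_1\le0$. Therefore
\[
\frac{F(\lambda)}{\lambda^2}=\int\frac{t^{-2}\dd\mu(t)}{t-\lambda}+\frac{|F_1|}{0-\lambda}+\frac{h(\lambda)-h(0)-h'(0)\lambda}{\lambda^2}
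\]
belongs to $\mathcal N(0)$. Suppose that this step can be repeated indefinitely. Then no atom at zero is ever created, and $\int t^{-2n}\dd\mu=-h^{(2n-1)}(0)/(2n-1)!\le C^n$ for all $n$. So $\mu$ vanishes near zero, and $F$ is analytic there with a zero of infinite order. This contradicts $F\not\equiv0$.
\end{proof}

Finally, we state the Gelfand--Levitan theorem in the form used in Section~\ref{sec5}; see \cite[Section~2.3]{Ma}.

\begin{theorem}\label{GL}
Let $\varrho\ge0$ be a measure on $\R$ with $\int(1+|t|)^{-1}\dd\varrho<\infty$ whose support is bounded from below and contains an interval. Suppose that
\[
\Psi(x)=\int\frac{1-\cos(\sqrt t\,x)}t\,\dd\varrho(t)
\]
belongs to $C^3[0,\infty)$ and $\Psi'(0)=1$. Then there are a real function $V\in C[0,\infty)$ and $h_0\in\R$ such that $\varrho$ is a spectral measure of $-u''+Vu=\lambda u$ with respect to the solutions normalized by $u(0)=1$, $u'(0)=h_0$.
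\end{theorem}

\end{document}
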